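\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\dive}{\mathrm{div}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\run}{\mathrm{run}}
\newcommand{\PP}{\mathbb P}

\title{The gap between random divergence and divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Random divergence is the length of a shortest detour, around a ball at the identity, between the positions of two independent random walks. Goldsborough and Sisto showed that it is equivalent to the divergence for several classes of acylindrically hyperbolic groups, and asked whether it can be strictly smaller. We prove that in every finitely generated non-amenable group it is smaller by a factor of at most $n/\log n$, and that this factor is attained. We also give a finitely presented acylindrically hyperbolic group with divergence $n^{7/5}$ on which all finitely supported symmetric random walks have random divergence $n^{15/11}$.
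\end{abstract}

\maketitle

\section{Introduction}

Divergence is a quasi-isometry invariant, going back to Gromov \cite{Gro} and Gersten \cite{Ger}. It records how long a path between two points at distance $n$ may have to be if it must keep away from a third point. It can be polynomial of any degree \cite{Mac,BD}, and it is exponential for one-ended finitely presented relatively hyperbolic groups \cite{Sis}. Many other growth rates occur: see \cite{OOS,GrS} for infinitely presented examples and \cite{BT} for finitely presented ones.

The divergence function $\Div_G$ is a supremum over pairs of points. Goldsborough and Sisto \cite{GS} considered instead the divergence $\dive(w_n,z_n,1;\delta)$ of the positions of two independent random walks, which they called random divergence. Their main theorem \cite[Theorem 3.3]{GS} bounds it from below by $nf(n)$, up to equivalence, for groups acting non-elementarily on a hyperbolic space with a so-called $f$-divergent element. They deduced that it is equivalent to the divergence for suitable relatively hyperbolic groups, graph manifold groups, mapping class groups and right-angled Artin groups. They also treated Markov chains, and this part of their work was extended in \cite{GHPRS}. Finally, they asked whether some group has random divergence strictly lower than its divergence \cite[Question 1]{GS}.

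On amenable groups such as $\mathbb Z^2$ this can happen just because the walk is slow, so the real question concerns non-amenable groups. We answer it, and we determine the largest possible gap. Throughout, a \emph{random walk} is driven by a measure whose finite support generates the group as a semigroup. The remaining terminology is in Section \ref{sec:detours}. Our first result needs no hyperbolicity and no special element.

\begin{thm}\label{thm:intro}
Let $(w_n)_n,(z_n)_n$ be independent copies of a random walk on a finitely generated non-amenable group $G$. For every $\delta\in(0,1)$ there is $C>0$ such that for all $n\geq 2$
$$\PP\Big[\dive(w_n,z_n,1;\delta)\geq \frac{\log n}{Cn}\,\Div_G(n/C)\Big]\geq 1-Cn^{-1/4}.$$
In particular, if $\Div_G(n)\asymp \exp(n^\alpha)$ for some $\alpha>0$, then the random divergence is equivalent to the divergence.
\end{thm}

Thus, for random walks, the relatively hyperbolic case of \cite[Theorem 1.1]{GS} extends to all non-amenable groups of exponential divergence. Non-amenability cannot be dropped, as $\mathbb Z$ shows. When a good $f$-divergent element is available, as in mapping class groups, the bound of \cite{GS} can be the stronger one. In general, however, the factor $(\log n)/n$ cannot be improved.

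\begin{thm}\label{thm:sharp}
There is a $3$-generated non-amenable group with divergence $\asymp n^2/\log n$ on which the simple random walk has linear random divergence.

Moreover, let $\lambda:\mathbb N\to[1,\infty)$ be non-decreasing, with $\lambda(n^2)=O(\lambda(n))$ and $\lambda(n)/\log n\to\infty$. Then there is a $3$-generated non-amenable group with divergence $\succeq n^2/\lambda(n)$ on which every random walk has linear random divergence.
\end{thm}

These groups are defined by infinite presentations, and by \cite[Theorem 1.2]{GS} they are not acylindrically hyperbolic. A gap also occurs in the setting of \cite{GS}, for a finitely presented group. Let
$$H=\left\langle a_1,a_2,a_3,t,s\ \middle|\ \begin{array}{l}[a_i,a_j]=[t,a_3]=[s,a_1]=[s,a_2]=1,\\ t^{-1}a_1t=a_1a_2,\quad t^{-1}a_2t=a_2a_3\end{array}\right\rangle,$$
and let $\phi:H\to\mathbb Z$ be the exponent sum of $t$.

\begin{thm}\label{thm:fp}
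The group $H$ is acylindrically hyperbolic and $\Div_H(n)\asymp n^{7/5}$. The random divergence of a random walk $(w_n)_n$ on $H$ is
\begin{itemize}
\item $\asymp n^{15/11}$ if $\mathbb E[\phi(w_1)]=0$, for instance if the walk is symmetric;
\item $\asymp n^{7/5}$ otherwise.
\end{itemize}
\end{thm}

In particular, random divergence can depend on the driving measure. We also do not know of an earlier finitely presented group whose divergence lies strictly between linear and quadratic; the groups in \cite{BT} have at least quadratic divergence.

The gap in Theorem \ref{thm:fp} is only $n^{2/55}$, and we leave the following open.

\begin{question}
Is the gap $n/\log n$ attained by a finitely presented group, or by an acylindrically hyperbolic group? Does Theorem \ref{thm:intro} hold for the tame Markov chains considered in \cite{GS}?
\end{question}

\subsection*{Outline}
Section \ref{sec:detours} contains definitions and elementary lemmas. In Section \ref{sec:statements} we state Theorem \ref{thm:main}, which implies Theorem \ref{thm:intro}, and the proposition behind it. The proposition says that if random points are often cheap to connect, then there is a finite set of distant points which is coarsely invariant under all words of length $c\log n$. We prove it in Section \ref{sec:probability}. The proof is a quantitative variant of the classical argument that the heaviest atoms of a stationary measure form a finite invariant set, see for example \cite{KM}. In Section \ref{sec:main_proof} we chain translates of this set along an arbitrary word, in the manner of the upper bounds on divergence in \cite{BD,BT}.

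Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, using graph-wreath products \cite{KrM}. The detours there light a distant lamp, as one does to show that wreath products have linear divergence \cite{Iss}. Theorem \ref{thm:fp} is proved in Section \ref{sec:fp}. The idea of using distortion to control the cost of passing a stable letter is due to Brady and Tran \cite{BT}, and the lower bounds add up disjoint subpaths as in \cite[Section 5]{GS}.

\section{Detours}\label{sec:detours}

\subsection{Definitions}
All groups whose divergence we consider are infinite and come with a finite generating set, with word length $|\cdot|$ and metric $d$. Paths are edge paths in the Cayley graph, and a path avoids a set if its vertices do. Let $B(r)=\{g:|g|<r\}$. We write $d_r(x,y)\in[0,\infty]$ for the least length of a path from $x$ to $y$ avoiding $B(r)$. This satisfies the triangle inequality, is non-decreasing in $r$, and
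\begin{equation}\label{eq:translate}
d_{r-|g|}(gx,gy)\leq d_r(x,y).
\end{equation}

\begin{defn}
For $0<\delta<1$ let $\dive(x,y,1;\delta)=d_{\delta r}(x,y)$, where $r=\min\{|x|,|y|\}$. The \emph{divergence} of $G$ is
$$\Div_G(n)=\sup\{\dive(x,y,1;1/2):d(x,y)\leq n\}.$$
\end{defn}

We write $f\preceq g$ if $f(n)\leq Cg(Cn+C)+C$ for some $C$, and $f\asymp g$ if also $g\preceq f$. For one-ended groups the other usual definitions of divergence give equivalent functions \cite[Section 3]{DMS}. We say that events hold \emph{with high probability} if their probability tends to $1$ as $n\to\infty$.

\begin{defn}
Let $(w_n)_n,(z_n)_n$ be independent copies of a random walk and let $g$ be non-decreasing. The \emph{random divergence} is $\asymp g$ if for each $\delta\in(0,1/2]$ there is $C$ such that, with high probability,
$$g(n/C)/C\leq \dive(w_n,z_n,1;\delta)\leq Cg(Cn).$$
\end{defn}

\subsection{Geometric lemmas}
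The following three facts are well known.

\begin{lemma}\label{lem:rays}
If $|x|\geq r$, then on any bi-infinite geodesic through $x$ one of the two rays starting at $x$ avoids $B(r/2)$.
\end{lemma}

\begin{proof}
Points $u,v\in B(r/2)$ on opposite rays would satisfy both $d(u,v)<r$ and $d(u,v)=d(u,x)+d(x,v)>r$.
\end{proof}

\begin{lemma}\label{lem:spheres}
\begin{enumerate}
\item If $d(x,y)\leq n$, then $\dive(x,y,1;1/2)\leq n$ or $x,y\in B(2n)$.
\item If $m\geq 2n$ is an integer and $d_n(g,h)\leq\Lambda$ whenever $|g|=|h|=m$, then $\Div_G(n)\leq\Lambda+4m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d(x,y)\leq n$ and $r=\min\{|x|,|y|\}$. If $r\geq n$, then a geodesic from $x$ to $y$ avoids $B(r/2)$. This gives (1). If $r<n$, then by Lemma \ref{lem:rays} there are geodesic rays from $x$ and $y$ avoiding $B(r/2)$. Each reaches an element of length $m$ within $2m$ steps, which gives (2).
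\end{proof}

Consider an HNN extension $\langle H_0,s\mid [s,p]=1,\ p\in P\rangle$. Its Bass--Serre tree has vertices $gH_0$, and edges $gP$ directed from $gH_0$ to $gsH_0$. A finite sequence in which each term is obtained from the previous one by right multiplication by $s^{\pm1}$ or by an element of $H_0$ projects to a path in this tree. Since edges separate the tree, we get:

\begin{lemma}\label{lem:crossing}
Such a sequence crosses every edge of the geodesic between the images of its endpoints, and the first crossings occur in the order of the edges. If the geodesic traverses $gP$ in the positive direction, then the first crossing of $gP$ is a step from $gp$ to $gps$ with $p\in P$.
\end{lemma}

\subsection{Random walks}
Let $\mu$ be the driving measure and $\Sigma$ its support, and put $J=\max_{g\in\Sigma}|g|$. The \emph{trace} of the walk is the path obtained by joining consecutive positions by geodesics, which have length at most $J$. Note that
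\begin{equation}\label{eq:trivial}
d(w_n,z_n)\leq\dive(w_n,z_n,1;\delta)\leq\Div_G(2Jn)\qquad\text{for }\delta\leq 1/2.
\end{equation}

Suppose that $G$ is non-amenable. The support of some convolution power of $\mu$ contains $1$ and generates a finite index subgroup. By Kesten's criterion \cite{Kes}, this power acts on $\ell^2(G)$ with norm less than $1$. Hence there are $C$ and $\varrho<1$ such that
\begin{equation}\label{eq:kesten}
\PP[w_t=g]\leq C\varrho^t\qquad\text{for all }g\in G,\ t\geq0.
\end{equation}

\begin{lemma}\label{lem:escape}
If $G$ is non-amenable, there are $\eta\in(0,1)$ and $C_0$ such that for all $g\in G$ and all real $m\geq1$
$$\PP\big[\exists\, t\geq m: gw_t\in B(\eta m)\big]\leq C_0e^{-m/C_0}.$$
\end{lemma}

\begin{proof}
By \eqref{eq:kesten} the probability is at most $\#B(\eta m)\cdot C\varrho^m/(1-\varrho)$, and balls grow at most exponentially.
\end{proof}

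Taking $g=z_n^{-1}$ and using independence, we get
\begin{equation}\label{eq:apart}
\PP[d(w_n,z_n)<\eta n]\leq C_0e^{-n/C_0}.
\end{equation}

\section{Statements of main results}\label{sec:statements}

Until the end of Section \ref{sec:main_proof} we fix a non-amenable group $G$, independent copies $(w_n)_n,(z_n)_n$ of a random walk on it, and $\delta\in(0,1)$. All constants, and the meaning of ``large $n$'', depend only on these data.

A \emph{word} is a finite sequence $x$ of elements of $\Sigma$. We denote its length by $\|x\|$, its product in $G$ by $\bar x$, and the product of the $\mu$-masses of its letters by $p(x)$. Fix $K$ such that each generator of $G$, and each inverse of a generator, is represented by a word of length at most $K$.

\begin{prop}\label{prop:blackbox}
There is $c\in(0,1)$ such that the following holds for all large $n$. Let $R_0<\infty$ satisfy
\begin{equation}\label{eq:hyp}
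\PP[\dive(w_n,z_n,1;\delta)\leq R_0]\geq 2n^{-1/4},
\end{equation}
and put $R=R_0/c$. Then $R\geq n$, and there is a non-empty finite set $Y\subseteq G$ such that for every $y\in Y$:
\begin{enumerate}
\item[(a)] for every word $x$ with $\|x\|\leq c\log n$ there is $y'\in Y$ with $d_{cn}(y,\bar xy')\leq R$;
\item[(b)] $\PP[d_{cn}(w_n,y)\leq R]\geq n^{-1/2}/6$.
\end{enumerate}
\end{prop}

Property (a) lets us advance by $c\log n$ letters along any word at cost $R$. This is the source of the factor $n/\log n$ in the next statement.

\begin{thm}\label{thm:main}
There is $C$ such that, for all large $n$ and all $R_0<\infty$ satisfying \eqref{eq:hyp},
$$\Div_G(n/C)\leq C R_0\,\frac{n}{\log n}.$$
\end{thm}

\section{Probabilistic arguments}\label{sec:probability}

In this section we prove Proposition \ref{prop:blackbox}. Fix a large $n$ and $R_0$ satisfying \eqref{eq:hyp}. By \eqref{eq:apart} we have $R_0\geq\eta n$.

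\subsection{Small events}
Choose $\kappa>0$, independent of $n$, so that $p(x)\geq n^{-1/5}$ for all words of length at most $\ell:=\lfloor\kappa\log n\rfloor$. Set
$$\epsilon=n^{-1/4},\qquad R_1=2R_0+2Jn,\qquad \rho_0=\delta\eta n,\qquad N=\lfloor \rho_0/(2J\ell)\rfloor.$$
For $0\leq j\leq N$ let
$$\rho_j=\rho_0-jJ\ell,\qquad W_j=\{n,n+1,\dots,2n-j\ell\}.$$
Then $\rho_j\geq\rho_0/2$, and $W_j$ contains $n,\dots,n+\ell$.

We realise $(w_t)_t$ on the space $\Sigma^{\mathbb N}$ of sequences of increments. For an event $A$ and a word $x$, let $A_x=\{\omega:x\omega\in A\}$, where $x\omega$ denotes concatenation.

\begin{defn}
An event $A\subseteq\Sigma^{\mathbb N}$ is \emph{$j$-small} if it depends only on the first $2n$ increments and
$$d_{\rho_j}\big(w_t(\omega),w_{t'}(\omega')\big)\leq R_1\qquad\text{for all }\omega,\omega'\in A\text{ and }t,t'\in W_j.$$
\end{defn}

\begin{lemma}\label{lem:small}
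\begin{enumerate}
\item There is a $0$-small event of probability at least $\epsilon$.
\item If $j<N$ and $A$ is $j$-small, then $A$ and all $A_x$ with $\|x\|\leq\ell$ are $(j+1)$-small.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:hyp} and Lemma \ref{lem:escape}, with probability at least $\epsilon$ we have $\dive(w_n,z_n,1;\delta)\leq R_0$, while $z_n$ and all $w_t$ with $t\in W_0$ lie outside $B(\eta n)$. In that case $d_{\rho_0}(w_n,z_n)\leq R_0$. By independence there is $z\in G$ such that
$$A=\{d_{\rho_0}(w_n,z)\leq R_0\text{ and }w_t\notin B(\eta n)\text{ for all }t\in W_0\}$$
has probability at least $\epsilon$. On $A$, the trace between times $n$ and $2n$ has length at most $Jn$ and avoids $B(\eta n-J)\supseteq B(\rho_0)$. So $A$ is $0$-small.

(2) For $A$ this is clear. For $\omega\in A_x$ and $t\in W_{j+1}$ we have $t+\|x\|\in W_j$ and $w_t(\omega)=\bar x^{-1}w_{t+\|x\|}(x\omega)$. Since $|\bar x|\leq J\ell$, the claim follows from \eqref{eq:translate}.
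\end{proof}

\subsection{An almost invariant family}

\begin{lemma}\label{lem:family}
There are $j<N$, $k\geq1$ and $j$-small events $A_1,\dots,A_k$, each of probability at least $\epsilon^2/6$, such that $(A_i)_x$ intersects $A_1\cup\dots\cup A_k$ for all $i$ and all words $x$ with $\|x\|\leq\ell$.
\end{lemma}

\begin{proof}
Let $M_k(j)$ be the largest probability of a union of $k$ events that are $j$-small, with $M_0(j)=0$. It is non-decreasing in $k$, and by Lemma \ref{lem:small} it is non-decreasing in $j$ and $M_1(j)\geq\epsilon$.

We first choose $j$. Let $k_0=\lceil2/\epsilon\rceil\leq3/\epsilon$ and $\beta=(k_0+1)/N$. The sum $\sum_{k\leq k_0+1}M_k(j)$ lies in $[0,k_0+1]$ for all $j$. Hence there is $j<N$ with
\begin{equation}\label{eq:stable}
M_k(j+1)\leq M_k(j)+\beta\qquad\text{for all }k\leq k_0+1.
\end{equation}

Next we choose $k$. The numbers $m_k=M_k(j)-M_{k-1}(j)$ are non-negative, their sum is at most $1$, and $m_1\geq\epsilon$. So one of $m_2,\dots,m_{k_0+1}$ is at most $\epsilon/2$, and there is $k\leq k_0$ with
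\begin{equation}\label{eq:drop}
m_k-m_{k+1}\geq \epsilon/(2k_0)\geq\epsilon^2/6.
\end{equation}
Let $U=A_1\cup\dots\cup A_k$ realise $M_k(j)$. Then $\PP[A_i]\geq m_k\geq\epsilon^2/6$ for all $i$.

Fix $i$ and a word $x$ with $\|x\|\leq\ell$. For every word $x'$ of the same length, $U_{x'}$ is a union of $k$ events that are $(j+1)$-small. So $M_k(j)+\beta-\PP[U_{x'}]\geq0$ by \eqref{eq:stable}. The average of these quantities with weights $p(x')$ is $M_k(j)+\beta-\PP[U]=\beta$. Therefore
$$\PP[U_x]\geq M_k(j)+\beta-\beta/p(x).$$
Removing $(A_i)_x$ from the union $U_x$ leaves $k-1$ events, so
$$\PP[(A_i)_x]\geq\PP[U_x]-M_{k-1}(j+1)\geq m_k-\beta/p(x).$$

Suppose that $(A_i)_x$ is disjoint from $U$. As $U\cup(A_i)_x$ is a union of $k+1$ events that are $(j+1)$-small, we get
$$M_{k+1}(j)+\beta\geq M_{k+1}(j+1)\geq M_k(j)+m_k-\beta/p(x).$$
Thus $m_k-m_{k+1}\leq2\beta/p(x)$. Now $\beta=O(n^{-3/4}\log n)$, so $2\beta/p(x)=O(n^{-11/20}\log n)$. For large $n$ this contradicts \eqref{eq:drop}, since $\epsilon^2=n^{-1/2}$.
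\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blackbox}]
Take $j$ and $A_1,\dots,A_k$ from Lemma \ref{lem:family}. Choose $\omega_i\in A_i$, and let $y_i=w_n(\omega_i)$ and $Y=\{y_1,\dots,y_k\}$. On $A_i$ we have $d_{\rho_j}(w_n,y_i)\leq R_1$.

Given $i$ and $x$ with $\|x\|\leq\ell$, pick $i'$ and $\omega\in(A_i)_x\cap A_{i'}$. Since $x\omega\in A_i$ and $\bar xw_n(\omega)=w_{n+\|x\|}(x\omega)$, we have $d_{\rho_j}(y_i,\bar xw_n(\omega))\leq R_1$. Since $\omega\in A_{i'}$, \eqref{eq:translate} gives $d_{\rho_{j+1}}(\bar xw_n(\omega),\bar xy_{i'})\leq R_1$. Hence $d_{\rho_0/2}(y_i,\bar xy_{i'})\leq2R_1$.

As $R_0\geq\eta n$, we can choose $c\leq\min\{\kappa,\delta\eta/2\}$, independent of $n$ and $R_0$, with $2R_1\leq R_0/c$. All the claims follow.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main_proof}

Let $c,R,Y$ be as in Proposition \ref{prop:blackbox}, and set
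$$m=\lfloor cn/(6JK)\rfloor,\qquad r=\eta m/(4J).$$
Note that $2r\leq m\leq cn/2$. We first join each element $g$ of length $m$ to $gY$.

\begin{lemma}\label{lem:ends}
If $n$ is large, $|g|=m$ and $y\in Y$, then $d_r(g,gy)\leq Jn+R$.
\end{lemma}

\begin{proof}
For $t\leq m/(2J)$ we have $|gw_t|\geq m/2\geq2r$. By Lemma \ref{lem:escape}, the probability that $gw_t\in B(2r)$ for some later $t$ is exponentially small in $n$, hence less than $n^{-1/2}/6$. By property (b) there is a sample path for which $gw_t\notin B(2r)$ for all $t$ and $d_{cn}(w_n,y)\leq R$. The translate by $g$ of its trace gives $d_r(g,gw_n)\leq Jn$, and \eqref{eq:translate} gives $d_r(gw_n,gy)\leq R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $|g|=|h|=m$. Represent $g^{-1}h$ by a word of length at most $2Km$. Cut this word into $q=O(n/\log n)$ subwords $x_1,\dots,x_q$ of length at most $c\log n$. The elements $g_i=g\bar x_1\cdots\bar x_i$ satisfy $|g_i|\leq3JKm\leq cn/2$, and $g_0=g$, $g_q=h$.

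Starting from any $y_0\in Y$, use property (a) to choose $y_1,\dots,y_q\in Y$ with $d_{cn}(y_{i-1},\bar x_iy_i)\leq R$. By \eqref{eq:translate} we have $d_r(g_{i-1}y_{i-1},g_iy_i)\leq R$. Together with Lemma \ref{lem:ends} this gives
$$d_r(g,h)\leq qR+2(Jn+R).$$
Since $R\geq n$, Lemma \ref{lem:spheres} yields $\Div_G(r)=O(Rn/\log n)$. As $r$ is at least a constant multiple of $n$ and $R=R_0/c$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
By Theorem \ref{thm:main}, for large $n$ condition \eqref{eq:hyp} fails for every finite $R_0<\frac{\log n}{Cn}\Div_G(n/C)$. Letting $R_0$ increase to this (possibly infinite) value gives the estimate, and enlarging $C$ covers small $n$. If $\Div_G(n)\asymp\exp(n^\alpha)$, then the factor $(\log n)/n$ can be absorbed by enlarging $C$, and the matching upper bound is \eqref{eq:trivial}.
\end{proof}

\section{Groups with the largest gap}\label{sec:sharp}

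From now on, $c$ and $C$ denote positive constants which do not depend on $n$ and may change from line to line.

\subsection{The construction}
Let $\lambda:\mathbb N\to[1,\infty)$ be non-decreasing with $\lambda(n^2)=O(\lambda(n))$. In particular $\lambda(n)=o(n)$. Let $F$ be the free group on $a,b$. For $g\in F$, let $\run(g)$ be the largest $k$ such that $a^{k}$ or $a^{-k}$ is a subword of the reduced word of $g$. Let $\Gamma$ be the graph with vertex set $F$ in which
$$u\sim v\iff u^{-1}v\notin\langle a\rangle\ \text{ and }\ \run(u^{-1}v)\leq\lambda(|u^{-1}v|).$$
This relation is symmetric and $F$-invariant.

Let $A_\Gamma$ be the right-angled Artin group with generators $y_v$, $v\in F$, where $y_u$ and $y_v$ commute if $u\sim v$. The subgroup generated by any subset of these generators is a retract of $A_\Gamma$, by the map that kills the other generators. Define
$$G_\lambda=A_\Gamma\rtimes F,\qquad uy_vu^{-1}=y_{uv}.$$
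This group is generated by $a$, $b$ and $y:=y_1$. It surjects onto $F$, so it is non-amenable.

We write elements as $hq$ with $h\in A_\Gamma$ and $q\in F$. An edge labelled $a$ or $b$ changes only $q$. An edge labelled $y$ replaces $h$ by $hy_q$ and does not change $q$. The projection $\pi:G_\lambda\to F$ and the exponent sum $\sigma:G_\lambda\to\mathbb Z$ of $y$ are $1$-Lipschitz.

\subsection{Worst-case points}

\begin{prop}\label{prop:worst}
$\Div_{G_\lambda}(n)\succeq n^2/\lambda(n)$.
\end{prop}

\begin{proof}
Write $(ya)^i=h_ia^i$, so that $h_0=1$ and $h_{i+1}=h_iy_{a^i}$. The homomorphisms $\pi$ and $\sigma$ show that $|(ya)^i|=2|i|$. Let $n$ be large and let $\zeta$ be a path from $(ya)^{-n}$ to $(ya)^n$ avoiding $B(n)$. It suffices to show that $\zeta$ has length at least $cn^2/\lambda(n)$. So we may assume that its length is at most $n^2$. Then the $A_\Gamma$-coordinates of its vertices are products of generators $y_v^{\pm1}$ with $|v|\leq n^2+n$.

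Let $0\leq i\leq n/10$. The group $A_\Gamma$ is an HNN extension with stable letter $y_{a^i}$, which centralises the edge group $P_i=\langle y_v:v\sim a^i\rangle$. The letter $y_{a^i}$ occurs exactly once in $h_{-n}^{-1}h_n=y_{a^{-n}}\cdots y_{a^{n-1}}$. By Lemma \ref{lem:crossing}, $\zeta$ has a vertex
$$x_i=h_ip_ia^i=(ya)^i\,a^{-i}p_ia^i,\qquad p_i\in P_i.$$
Since $|x_i|\geq n$, we have $|p_i|\geq n-4i\geq 3n/5$. Using retractions, we see that $p_i$ is a product of generators $y_v^{\pm1}$ with $v\sim a^i$ and $|v|\leq n^2+n$.

Let $\Lambda=\lambda(2n^2)=O(\lambda(n))$, and let $0\leq i,j\leq n/10$ with $|i-j|>2\Lambda$. No $v$ with $|v|\leq n^2+n$ is adjacent to both $a^i$ and $a^j$. Indeed, write $v=a^kv'$ with $v'$ not starting with $a^{\pm1}$. If $v\sim a^i$, then $|k-i|\leq\run(a^{-i}v)\leq\Lambda$, and likewise for $j$.

Hence the retraction $\theta:A_\Gamma\to P_i$ kills $p_j$. It also kills $h_i$ and $h_j$, since no two powers of $a$ are adjacent. The map $hq\mapsto\theta(h)q$ sends each edge of the Cayley graph to an edge or a vertex, so it is $1$-Lipschitz. It sends $x_i$ to $p_ia^i$ and $x_j$ to $a^j$. Therefore
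$$d(x_i,x_j)\geq|p_i|-i-j\geq2n/5.$$
Letting $i$ run over the multiples of $\lfloor2\Lambda\rfloor+1$, we find at least $cn/\lambda(n)$ vertices of $\zeta$ at pairwise distance at least $2n/5$. The bound follows.
\end{proof}

\subsection{Random points}

\begin{prop}\label{prop:generic}
Let $\mu$ drive a random walk on $G_\lambda$. There is $\kappa$, depending only on $J$ and on the measure $\pi_*\mu$ on $F$, such that if $\lambda(n)\geq\kappa\log n$ for all large $n$, then the random divergence is linear.
\end{prop}

\begin{proof}
The lower bound is \eqref{eq:apart}. For the upper bound, let $\zeta$ be the path from $w_n$ to $z_n$ through $1$ formed by the two traces. Its projection $U=\pi(\zeta)$ is a union of two subtrees of the Cayley tree of $F$, one for each walk, and both contain $1$. We claim that, with high probability,
\begin{equation}\label{eq:runs}
\run(u^{-1}u')\leq\lambda(n)\qquad\text{for all }u,u'\in U.
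\end{equation}
If this fails, then one of the subtrees contains a segment labelled $a^{k}$, where $k=\lceil\lambda(n)/2\rceil$. Say it is the subtree of $(w_t)_t$. Then there are times $i\leq j\leq n$ with $\pi(w_i^{-1}w_j)=fa^{\pm k}f'$, where $|f|,|f'|\leq J$. This forces $j-i\geq k/J-2$. By \eqref{eq:kesten} for the walk driven by $\pi_*\mu$, the probability is at most $Cn\varrho^{k/J}$. It tends to $0$ if $\kappa$ is large in terms of $\varrho$ and $J$.

Assume \eqref{eq:runs}, and write $w_n=hq$ and $z_n=h'q'$. Let $r=\min\{|w_n|,|z_n|\}\leq Jn$ and $M=3Jn$. By Lemma \ref{lem:rays} there are signs $e,e'$ such that the rays $(w_nb^{ek})_{k\geq0}$ and $(z_nb^{e'k})_{k\geq0}$ avoid $B(r/2)$. Put
$$v=qb^{eM},\qquad v'=q'b^{2e'M}.$$
Consider $v^{-1}v'$, and $u^{-1}v$, $u^{-1}v'$ for $u\in U$. In each of these elements the exponent sum of $b$ has absolute value at least $M-2Jn\geq n$. By \eqref{eq:runs}, each has run at most $\lambda(n)$. So $v$ and $v'$ are adjacent to each other and to all of $U$. Consequently $X=y_v^M$ and $X'=y_{v'}^M$ commute with each other, and with $h$ and $h'$.

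Now follow the route
\begin{multline*}
w_n\to hv\to Xhv\to Xw_n\to Xz_n\to Xh'v'\to XX'h'v'\\
\to XX'h'v\to X'h'v\to X'h'v'\to h'v'\to z_n.
\end{multline*}
The fourth leg is $X\zeta$. Every other leg is labelled by $y^{\pm M}$ or by a reduced word in $a,b$. Each leg has length at most $4M$. The first and last legs lie on the chosen rays. Along the second and the second to last we have $|\pi|\geq 2Jn$, and along all remaining legs we have $\sigma\geq2Jn$. So the route avoids $B(r/2)$, and $\dive(w_n,z_n,1;1/2)\leq44M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The second statement follows from Propositions \ref{prop:worst} and \ref{prop:generic}. For the simple random walk we have $J=1$, and $\pi_*\mu$ does not depend on $\lambda$. So we can take $\lambda(n)=\kappa\log(n+2)$ with $\kappa$ large enough for Proposition \ref{prop:generic}. The random divergence is then linear, and Theorem \ref{thm:intro} gives $\Div_{G_\lambda}(n)\preceq n^2/\log n$. The reverse bound is Proposition \ref{prop:worst}.
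\end{proof}

\section{A finitely presented example}\label{sec:fp}

\subsection{Set up}
Let $V=\langle a_1,a_2,a_3\rangle\cong\mathbb Z^3$ and $Q=V\rtimes\langle t\rangle$. Then $H$ is the HNN extension of the nilpotent group $Q$ in which $s$ centralises $P=\langle a_1,a_2\rangle$. Let $T$ be its Bass--Serre tree. Killing $s$ defines a $1$-Lipschitz retraction $\pi:H\to Q$. The exponent sums $\phi,\psi,\sigma$ of $t,a_1,s$ are $1$-Lipschitz homomorphisms $H\to\mathbb Z$.

Write $v(\alpha,\beta,\gamma)=a_1^\alpha a_2^\beta a_3^\gamma$. For all $h\in\mathbb Z$ we have
\begin{equation}\label{eq:conj}
t^{-h}\,v(\alpha,\beta,\gamma)\,t^h=v\Big(\alpha,\ \beta+h\alpha,\ \gamma+h\beta+\tbinom h2\alpha\Big).
\end{equation}
We will use the standard estimate
\begin{equation}\label{eq:length}
c\,|v(\alpha,\beta,\gamma)|\leq|\alpha|+|\beta|^{1/2}+|\gamma|^{1/3}\leq C\,|v(\alpha,\beta,\gamma)|.
\end{equation}
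The first inequality follows from $[a_1^k,t^l]=v(0,kl,k\binom l2)$ and $[[a_1^k,t^l],t^m]=a_3^{klm}$. The second follows from \eqref{eq:conj}, because an element of $V$ of length $m$ is a product of at most $m$ elements $t^{-h}a_i^{\pm1}t^h$ with $|h|\leq m$.

\begin{lemma}\label{lem:AH}
$H$ is acylindrically hyperbolic, and its action on $T$ is non-elementary.
\end{lemma}

\begin{proof}
Since $P\neq Q$, the action is minimal, has independent hyperbolic elements, and fixes no end. An element fixing the vertices $Q$ and $(st)^3Q$ fixes the edges $(st)^hP$ for $h=0,1,2$. So it is some $p=v(\alpha,\beta,0)$, and applying $\pi$ shows that $t^{-h}pt^h\in P$ for $h=1,2$. By \eqref{eq:conj}, $\beta=0$ and $2\beta+\alpha=0$, so $p=1$.

By \cite[Theorem 2.1]{MO}, a group acting minimally on a tree, with no fixed end and with two vertices having finite common stabiliser, is virtually cyclic or acylindrically hyperbolic. As $H$ contains $\mathbb Z^3$, we are done.
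\end{proof}

\subsection{Upper bounds}
To build a detour we follow a path at a distance, displaced by an element $v(D,Dh,0)$. Passing a letter $t$ changes $h$ by one, at a cost which grows with $|h|$. We can reset $h$ to zero, at a higher cost. A random path with no drift needs fewer resets than a worst-case path.

\begin{lemma}\label{lem:upper}
There is $C$ such that the following holds for all large integers $m$ and all $1\leq L\leq m^{1/2}$. Let $\zeta$ be a path of length $N$ from $x$ to $y$ whose vertices have length at most $m$. Suppose that $\zeta$ is a concatenation of $k$ subpaths, on each of which $\max\phi-\min\phi\leq L$. Then
$$\dive(x,y,1;1/2)\leq C\big(m+N(mL)^{1/3}+k(mL)^{1/2}\big).$$
\end{lemma}

\begin{proof}
Let $D=3m$ and $p_h=v(D,Dh,0)$. This element commutes with $a_1,a_2,a_3$ and $s$, and $t^{-1}p_ht=p_{h+1}a_3^{Dh}$ by \eqref{eq:conj}. So for $g\in H$, $|h|\leq L$ and $e\in\{a_1,a_2,a_3,s\}$, \eqref{eq:length} gives
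$$d(gp_h,gep_h)=1,\qquad d(gp_h,gtp_{h+1})\leq C(mL)^{1/3},\qquad d(gp_h,gp_0)\leq C(mL)^{1/2}.$$
On a subpath starting at $g_0$, replace each vertex $g$ by $gp_{\phi(g)-\phi(g_0)}$, and join consecutive points by geodesics. At the end $g$ of the subpath, add a geodesic to $gp_0$. Together these form a path from $xa_1^D$ to $ya_1^D$ of length at most $CN(mL)^{1/3}+Ck(mL)^{1/2}$. Each of the geodesics has length at most $m$ and starts at a point where $\psi\geq2m$. So the path avoids $B(m)$.

Let $r=\min\{|x|,|y|\}\leq m$. By Lemma \ref{lem:rays}, $x$ is joined to $xa_1^D$ or to $xa_1^{-D}$ by a geodesic avoiding $B(r/2)$. In the second case, continue to $xa_1^D$ along the word $s^Da_1^{2D}s^{-D}$. On this path $|\psi|\geq2m$ or $|\sigma|\geq2m$ at each vertex. Treat $y$ in the same way.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\Div_H(n)\preceq n^{7/5}$. If $\mathbb E[\phi(w_1)]=0$, then with high probability $\dive(w_n,z_n,1;1/2)\leq Cn^{15/11}$.
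\end{prop}

\begin{proof}
Let $d(x,y)\leq n$. By Lemma \ref{lem:spheres} we may assume that $x,y\in B(2n)$. Apply Lemma \ref{lem:upper} to a geodesic, with $m=3n$, $L=\lfloor n^{1/5}\rfloor$ and $k\leq n/L+1$. The result is $O(n^{7/5})$.

Now suppose that $\mathbb E[\phi(w_1)]=0$, and let $L=n^{1/11}$. Let $\tau_0=0$, and let $\tau_{i+1}$ be the first time $j>\tau_i$ with $|\phi(w_j)-\phi(w_{\tau_i})|\geq L/4$. The differences $\tau_{i+1}-\tau_i$ are independent and identically distributed. By Kolmogorov's maximal inequality, each exceeds $cL^2$ with probability at least $1/2$. By Chebyshev's inequality, with high probability at most $Cn/L^2$ of the $\tau_i$ are smaller than $n$. Between consecutive $\tau_i$ we have $\max\phi-\min\phi\leq L/2+2J\leq L$ on the trace.

The same holds for $(z_j)_j$. Apply Lemma \ref{lem:upper} to the union of the two traces, with $m=Jn$, $N\leq2Jn$ and $k\leq Cn^{9/11}$. The result is $O(n\cdot n^{4/11}+n^{9/11}\cdot n^{6/11})=O(n^{15/11})$.
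\end{proof}

\subsection{Lower bounds}
The \emph{gate} at $g\in H$ is the directed segment of $T$ with vertices $gQ$, $gsQ$, $gstsQ$. Its edges are $gP$ and $gstP$. We say that a sequence of gates \emph{separates $x$ from $y$} if the gates have no edges in common, and the geodesic from $xQ$ to $yQ$ runs through them in the given order and direction.

\begin{lemma}\label{lem:lower}
There is $c>0$ such that the following holds for all large $r$, all $L\geq1$ and all $k\geq1$. Suppose that the gates at $g_1,\dots,g_{2k}$ separate $x$ from $y$, that $|g_i|\leq r/2$ and $d(g_i,g_j)\leq r^{1/4}$ for all $i,j$, and that
$$|\phi(g_j)-\phi(g_i)|\geq L\qquad\text{whenever }i\leq k<j.$$
Let $\zeta$ be a path from $x$ to $y$ avoiding $B(r)$. Then the part of $\zeta$ between its first crossings of $g_1P$ and of $g_{2k}stP$ has length at least
$$c\min\{k(rL)^{1/3},(rL)^{1/2}\}.$$
\end{lemma}

\begin{proof}
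Note that $L\leq r^{1/4}$. By Lemma \ref{lem:crossing}, this part of $\zeta$ visits in order the points
$$g_1p_1,\quad g_1stp_1',\quad g_2p_2,\quad g_2stp_2',\quad\dots,\quad g_{2k}stp_{2k}'$$
for some $p_i,p_i'\in P$. Write $p_i=v(\alpha_i,\beta_i,0)$. Since $|p_i|\geq r/2$, \eqref{eq:length} gives a constant $c_1>0$ such that $|\alpha_i|\geq c_1r$ or $|\beta_i|\geq c_1r^2$. Call $i$ \emph{aligned} if $|\beta_i|\leq L|\alpha_i|/4$. If $i$ is aligned, then $|\alpha_i|\geq c_1r$. If it is not, then $|\beta_i|\geq c_1rL/4$.

\textbf{Case 1:} \emph{At least $k$ indices are not aligned.} For such an index $i$,
$$d(g_ip_i,g_istp_i')\geq|p_i^{-1}tp_i'|\geq|(t^{-1}p_it)^{-1}p_i'|-1,$$
where the first inequality uses $\pi$. By \eqref{eq:conj}, the exponent of $a_3$ in $(t^{-1}p_it)^{-1}p_i'$ is $-\beta_i$. So the distance is at least $c(rL)^{1/3}$, and summing over $i$ gives the first bound.

\textbf{Case 2:} \emph{Fewer than $k$ indices are not aligned.} Then there are aligned indices $i\leq k<j$. Write $\pi(g_i^{-1}g_j)=t^he$ with $e\in V$. We have $L\leq|h|\leq r^{1/4}$ and $|e|\leq2r^{1/4}$. Using $\pi$, then \eqref{eq:conj} and \eqref{eq:length}, we get
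\begin{align*}
d(g_ip_i,g_jp_j)&\geq\big|t^h\cdot(t^{-h}p_it^h)^{-1}p_j\cdot e\big|\\
&\geq c\big(|\alpha_j-\alpha_i|+|\beta_j-\beta_i-h\alpha_i|^{1/2}\big)-3r^{1/4}.
\end{align*}
If $|\alpha_j|>2|\alpha_i|$, then $|\alpha_j-\alpha_i|\geq c_1r\geq c_1(rL)^{1/2}$. Otherwise
$$|\beta_j-\beta_i-h\alpha_i|\geq L|\alpha_i|\big(1-\tfrac14-\tfrac12\big)\geq c_1rL/4.$$
Either way we get the second bound.
\end{proof}

By Lemma \ref{lem:crossing}, successive blocks of gates in a separating sequence give disjoint parts of $\zeta$, so the corresponding bounds add up.

\begin{prop}\label{prop:divlower}
$\Div_H(n)\succeq n^{7/5}$.
\end{prop}

\begin{proof}
The elements $(st)^{-n}$ and $(st)^n$ have length $2n$. They are separated by the gates at $(st)^{2i}$, $0\leq i\leq n/8$. Let $r=n$ and $k=L=\lfloor n^{1/5}\rfloor$. Divide these gates into at least $cn^{4/5}$ blocks of $3L$ consecutive gates, discarding a remainder. Apply Lemma \ref{lem:lower} to the first $L$ and last $L$ gates of each block. Each block contributes at least $cn^{3/5}$.
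\end{proof}

It remains to find gates along a random walk. We use \cite[Theorem 1.1]{MT}: for a non-elementary random walk on a countable group of isometries of a separable hyperbolic space, almost every sample path converges to the boundary, and the hitting measure has no atoms.

Extend the walk to negative times using a bi-infinite sequence of independent increments $w_{j-1}^{-1}w_j$. A \emph{half-tree} is a component of the complement of an open edge of $T$. Let $T^-$ be the half-tree cut off by $P$ that contains $Q$, and let $T^+$ be the one cut off by $stP$ that contains $stsQ$.

\begin{lemma}\label{lem:cut}
There are $u\in H$ and $\ell\geq1$ with the following properties. Put $g_i=w_iu^{-1}$, and call $i\in\ell\mathbb Z$ a \emph{cut time} if
$$w_jQ\in g_iT^-\ \text{ for all }j\leq i,\qquad w_jQ\in g_iT^+\ \text{ for all }j\geq i+\ell.$$
\begin{enumerate}
\item The cut times form a stationary ergodic subset of $\ell\mathbb Z$, of density $\theta>0$.
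\item For each $\epsilon\in(0,1/4)$, with high probability the gates at the $g_i$, for the cut times $i\in[\epsilon n,2\epsilon n]$ in increasing order, separate $z_n$ from $w_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Almost surely $w_jQ$ converges to an end, so it eventually stays in some half-tree. By countability and the Markov property, there are $g\in H$ and a half-tree which, with positive probability, contains $gw_jQ$ for all $j\geq0$. There is one orbit of edges, and each vertex has infinitely many incoming and outgoing edges. So any half-tree can be translated into any other. This gives $u'\in H$ with $\PP[u'w_jQ\in T^+\text{ for all }j\geq0]>0$. The same argument for the reflected walk gives $u$ with $\PP[uw_jQ\in T^-\text{ for all }j\leq0]>0$.

Choose $\ell\geq1$ with $\PP[w_\ell=u^{-1}u']>0$. The increments before time $0$, between times $0$ and $\ell$, and after time $\ell$ are independent. Hence $0$ is a cut time with positive probability. Stationarity and ergodicity are inherited from the increments.

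(2) Let $0\leq i<i'$ be cut times. The vertex $Q$ lies before both gates, the vertices $w_jQ$ with $j\geq i'+\ell$ lie beyond both, and $w_{i+\ell}Q\in g_iT^+\cap g_{i'}T^-$. So the gates at non-negative cut times have no common edges, and they lie in order on the ray from $Q$ to the limit $\xi$ of $(w_jQ)_j$. Since the hitting measure has no atoms, almost surely the limit of $(z_jQ)_j$ differs from $\xi$. So almost surely there is $i_0$ with $z_nQ\in g_iT^-$ for all $n\geq i_0$ and all cut times $i\geq i_0$. Finally, $w_nQ\in g_iT^+$ for all cut times $i\leq n-\ell$.
\end{proof}

\begin{prop}\label{prop:randomlower}
Let $\delta\in(0,1)$. With high probability, $\dive(w_n,z_n,1;\delta)$ is at least $cn^{15/11}$ if $\mathbb E[\phi(w_1)]=0$, and at least $cn^{7/5}$ otherwise.
\end{prop}

\begin{proof}
Let $r=\delta\eta n$, with $\eta$ from Lemma \ref{lem:escape}. With high probability $\dive(w_n,z_n,1;\delta)\geq d_r(z_n,w_n)$. Let $\epsilon=\delta\eta/(8J)$, so that $|g_i|\leq r/2$ for $0\leq i\leq2\epsilon n$ and large $n$. Choose a multiple $D$ of $\ell$ and a number $L$ as follows:
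$$\begin{array}{lll}
D\sim n^{2/11},& L=D^{1/2},&\text{if }\mathbb E[\phi(w_1)]=0;\\[2pt]
D\sim n^{1/5},& L=|\mathbb E[\phi(w_1)]|\,D/2,&\text{otherwise.}
\end{array}$$
In $[\epsilon n,2\epsilon n]$ take at least $cn/D$ disjoint time windows of length $3D$, each starting at a multiple of $\ell$. Call a window \emph{good} if
\begin{enumerate}
\item[(i)] its first and last thirds each contain at least $k=\lceil\theta D/(2\ell)\rceil$ cut times;
\item[(ii)] $|\phi(w_j)-\phi(w_i)|\geq L$ for all $i$ in its first third and $j$ in its last third.
\end{enumerate}

By the ergodic theorem, a given window fails (i) with probability tending to $0$. By Markov's inequality, the proportion of windows failing (i) tends to $0$ in probability. The events (ii) are independent for different windows, and their probability is bounded away from $0$. If $\mathbb E[\phi(w_1)]\neq0$, this follows from the strong law of large numbers. Otherwise it follows from Donsker's theorem, as $\phi(w_1)$ has positive variance. So, with high probability, there are at least $cn/D$ good windows.

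For $i,j$ in the same window we have $d(g_i,g_j)\leq3JD+2|u|\leq r^{1/4}$ and $\phi(g_j)-\phi(g_i)=\phi(w_j)-\phi(w_i)$. By Lemma \ref{lem:cut}, we can apply Lemma \ref{lem:lower} to each good window. Summing gives
$$d_r(z_n,w_n)\geq c\,\frac nD\,\min\{D(nL)^{1/3},(nL)^{1/2}\}.$$
The right-hand side is of order $n^{9/11}\cdot n^{6/11}$ in the first case and $n^{4/5}\cdot n^{3/5}$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
Acylindrical hyperbolicity is Lemma \ref{lem:AH}. The divergence is given by Propositions \ref{prop:upper} and \ref{prop:divlower}. The lower bounds on random divergence are Proposition \ref{prop:randomlower}. The upper bounds follow from Proposition \ref{prop:upper}, together with \eqref{eq:trivial} when $\mathbb E[\phi(w_1)]\neq0$.
\end{proof}

\end{document}
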